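\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\def\mfK{\mathfrak K}
\def\Pbar{\overline P}
\def\ov{\overline}
\def\m{\mathfrak m}
\def\kk{\Bbbk}
\def\a{\alpha}
\def\ep{\varepsilon}
\def\pd{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\HH{\operatorname{H}}
\def\rank{\operatorname{rank}}
\def\proj{\operatorname{proj}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}
\title{Use duality to build a matrix factorization in every grade}
\author{Claude}
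\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a commutative Noetherian ring, $\mfK$ an ideal generated by a regular sequence of length $g\ge4$, and $f$ a regular element such that $(\mfK,f)$ is linked by $\mfK$ to a Gorenstein ideal $I$. For $g=4$, Kustin resolved $P/(\mfK,f)$ over $P/(f)$ using a DG-algebra resolution of $P/I$ and one homotopy. We extend his theorem to every $g$, in every characteristic, using only a self-dual resolution of $P/I$ and $\lfloor(g-1)/2\rfloor$ homotopies. The tail is an orthogonal, symmetric, symplectic, or alternating matrix factorization, according to $g$ modulo four. For graded resolutions this number of homotopies is optimal for every $g\ge5$. We also show that Kustin's single homotopy can fail to exist for every $g\ge5$, even on a DG-algebra resolution with Poincar\'e duality.
\end{abstract}
\maketitle

\section{Introduction.}

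Let $P$ be a commutative Noetherian ring, $\mfK$ an ideal generated by a regular sequence of length $g$, $f$ a regular element, and $\Pbar=P/(f)$. We seek a small $\Pbar$-free resolution of $Q=\Pbar/\mfK\Pbar$ and the matrix factorization in its tail. The problem arises for the Frobenius powers of the maximal ideal of a hypersurface in $g$ variables. There $I=\mfK:f$ is a Gorenstein ideal of grade $g$.

For $g=3$ the tail is given by an alternating matrix; see \cite{KU,KRV,MRR,C}. Kustin \cite[Thms.~3.4, 7.3, 10.1]{K} treated $g=4$. He starts from the Koszul resolution $(K,k)$ of $P/\mfK$, a DG$\Gamma$-algebra resolution $(M,m)$ of $P/I$ with Poincar\'e duality, an algebra map $\a:K\to M$, and its adjoint $\beta$. For $f=\beta_0(1)$ he constructs a self-adjoint map $X:M\to M$ of degree one with
\begin{equation}\tag{$*$}\label{star}
mX+Xm=f-\a\beta,\qquad X\a=0,\qquad\beta X=0,\qquad X^2=0.
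\end{equation}
His resolution is assembled from these maps. VandeBogert \cite{V} adapted the technique to another complex of length four. We know of no extension to $g\ge5$, where the minimal resolution of $P/I$ need not be a DG-algebra \cite{Sr}.

Theorems~\ref{exist} and \ref{res} give the extension to all $g\ge4$. No multiplication on $M$ is used, and $2$ need not be a unit. The resolution involves $\lfloor(g-1)/2\rfloor$ homotopies. Its tail is a self-adjoint matrix factorization of size
$$\tfrac12(2^g+\rank M)-2g-2,$$
where $\rank M=\sum\rank M_i$. For $g=4$ we recover Kustin's map $X$. For $g=5$ the factorization is the pair of symmetric matrices
$$\begin{bmatrix}Y_2&Y_3&\beta_3\\Y_3&Y_4&Y_2\\ \a_2&Y_2&m_3\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}-k_3&0&\beta_2\\0&0&\proj\circ\, m_2\\ \a_3&m_4&Y_2\end{bmatrix}$$
between $K_2\oplus M_{1,2}\oplus M_3$ and its dual $K_3\oplus M_{4,2}\oplus M_2$. The notation is explained in Section~\ref{S3}.

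Higher homotopies are due to Shamash \cite{Sh} and Eisenbud \cite{E}. Their method gives a resolution of $Q$ with no Gorenstein hypothesis; we record it as part (a) of both theorems. The new point, proved in Sections~\ref{S4} and \ref{S5}, is that the homotopies can be made self-adjoint and, at the same time, zero on the generators that come from $K_0$ and $K_1$.

It is natural to hope that Kustin's theorem holds verbatim for every $g$. Theorem~\ref{noX} disproves this: for each $g\ge5$ there is a DG$\Gamma$-algebra resolution with Poincar\'e duality on which \eqref{star} has no solution. Theorem~\ref{sharp} shows that $\lfloor(g-1)/2\rfloor$ is the exact number of homogeneous homotopies that may be required. We do not claim this exact lower bound for inhomogeneous homotopies. Both theorems concern a given $M$; Section~\ref{S10} shows that \eqref{star} can be solved if one may enlarge $M$ and give up duality.

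\section{Conventions and elementary facts about forms.}

\begin{chunk}
Complexes consist of finitely generated free modules in nonnegative degrees, and we identify a complex $(F,\pd)$ with $\bigoplus F_i$. A bilinear form $c$ on $F$ has \emph{degree} $p$ if $c(F_i,F_j)=0$ for $i+j\ne p$. Put
$$c^{\mathrm T}(x,y)=c(y,x),\qquad(\delta_\pm c)(x,y)=c(\pd x,y)\pm c(x,\pd y).$$
Then $\delta_\mp\delta_\pm=0$ and $(\delta_\pm c)^{\mathrm T}=\pm\delta_\pm(c^{\mathrm T})$. Used alternately, the two operators give the complex $F^*\otimes F^*$, up to signs. A $\delta_\pm$-cocycle is a \emph{coboundary} if it lies in the image of $\delta_\mp$.
\end{chunk}

\begin{chunk}
We treat quadratic and alternating forms in parallel. Let $\nu(c)$ denote $x\mapsto c(x,x)$ in the quadratic case and $c-c^{\mathrm T}$ in the alternating case. On a free module every form $\Omega$ of either kind is some $\nu(c)$. It has degree $p$ if $c$ can be taken of degree $p$. Its \emph{polar form} is $c+c^{\mathrm T}$, respectively $\Omega$ itself. We call $\Omega$ \emph{$\delta_\pm$-closed} if $\delta_\pm$ kills its polar form and, in the quadratic case, $\Omega\circ\pd=0$. Every $\nu(\delta_\mp c)$ is $\delta_\pm$-closed.
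\end{chunk}

\begin{definition}\label{dual}
Let $\ep=(-1)^{g(g-1)/2}$. A \emph{duality} on a complex $F$ of length $g$ is a perfect bilinear form of degree $g$ with $\la x,y\ra=\ep\la y,x\ra$ and $\la\pd x,y\ra=\la x,\pd y\ra$. We also require the following, which is automatic if $2$ is a unit. Here and below, congruences for $g$ are modulo $4$.
\begin{enumerate}[\rm(a)]
\item If $g\equiv0$, the form is polar to a given quadratic form $q$ of degree $g$ with $q\circ\pd=0$.
\item If $g\equiv2$, then $\la x,x\ra=0$ for all $x$.
\item If $g\equiv3$, then $\la\pd x,x\ra=0$ for all $x$.
\end{enumerate}
We identify an endomorphism $Y$ with the form $Y(x,y)=\la Yx,y\ra$. Thus $Y$ is self-adjoint exactly when $Y^{\mathrm T}=\ep Y$.
\end{definition}

\begin{example}\label{ex}
(Compare \cite[\S1]{BE}.) Let $A$ be a resolution of $P/I$ which is a DG$\Gamma$-algebra, that is, a DG-algebra with divided powers. Let $F\subseteq A$ be a resolution of length $g$, with a retraction of complexes $\rho:A\to F$ and an isomorphism $[-]:F_g\to P$. For $x\in F_i$ and $y\in F_{g-i}$ put
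$$\la x,y\ra=(-1)^{i(i-1)/2}[\rho(xy)].$$
If $g=2i\equiv0$, put $q(x)=(-1)^{i(i-1)/2}[\rho(x^{(2)})]$; this and the polar form determine $q$. The identities in \ref{dual} follow from the DG$\Gamma$ axioms. For (a), note that $\rho((\pd x)^{(2)})$ is a cycle in $F_g$, hence zero. For (c), use $\pd(x^{(2)})=\pd x\cdot x$ and $F_{g+1}=0$.

The form is perfect if $F=A$ has Poincar\'e duality, as the Koszul complex does. It is also perfect if $P$ is local or positively graded over a field, $I$ is Gorenstein of grade $g$, $F$ is minimal, and $A$ is a Tate resolution \cite{T}. Indeed, the induced map $F\to F^*$ is then a map of minimal resolutions of $P/I$ which is bijective on $F_0$.
\end{example}

The next lemma takes the place of division by two.

\begin{lemma}\label{extend}
Let $\mfK$ have grade $g$, let $F$ be exact off $V(\mfK)$, and let $2\le2i\le g$. Every symmetric, alternating, or quadratic form on $F_i/\pd F_{i+1}$ is the pull-back, along $\pd$, of a form of the same kind on $F_{i-1}$.
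\end{lemma}

\begin{proof}
Work on $U=\operatorname{Spec}P\setminus V(\mfK)$, where $\HH^0(\mathcal O)=P$ and $\HH^l(\mathcal O)=0$ for $1\le l\le g-2$. Let $\mathcal Z_i$ be the dual of the vector bundle $F_i/\pd F_{i+1}$. Then $\mathcal Z_0=0$ and
$$0\to\mathcal Z_{i-1}\to F_{i-1}^*\to\mathcal Z_i\to0$$
is exact. The given form yields a section of $\Phi\mathcal Z_i$, where $\Phi$ is the second divided, exterior, or symmetric power. The kernel $\mathcal N$ of $\Phi F_{i-1}^*\to\Phi\mathcal Z_i$ is an extension of $\mathcal Z_{i-1}\otimes\mathcal Z_i$ by $\Phi\mathcal Z_{i-1}$.

We claim that $\HH^l(\mathcal N)=0$ for $1\le l\le g-2i+1$, and hence $\HH^l(\Phi\mathcal Z_i)=0$ for $1\le l\le g-2i$. If $i=1$, then $\mathcal N=0$. If $i\ge2$, then $\mathcal Z_{i-1}\otimes\mathcal Z_i$ has a resolution of length $2i-3$ by trivial bundles, so its $\HH^l$ vanishes for $1\le l\le g-2i+1$. Induction handles $\Phi\mathcal Z_{i-1}$, and the claim follows.

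In particular $\HH^1(\mathcal N)=0$, so the section lifts to a form on $F_{i-1}$. Finally, forms on $F_i$ which agree on $U$ are equal.
\end{proof}

\section{The matrix factorization and the resolution.}\label{S3}

\begin{data}\label{D1}
Let $P$ be a commutative Noetherian ring, $\mfK$ an ideal generated by a regular sequence of length $g$, and $f\notin\mfK$ a regular element. Put $I=\mfK:f$ and $Q=P/(\mfK,f)$, and let a bar denote reduction modulo $f$. Let $(K,k)$ be the Koszul resolution of $P/\mfK$. Let $(M,m)$ be a free resolution of $P/I$ with $M_0=P$ and $M_1=M_{1,1}\oplus M_{1,2}$, both summands free. Assume there is an isomorphism $\a_1:K_1\to M_{1,1}$ with $m_1\a_1=k_1$. Let $\a_0$ be the identity of $P$.
\end{data}

\begin{data}\label{D2}
Assume in addition that $g\ge4$ and that $M$ has length $g$ and carries a duality. Extend $\a_0,\a_1$ to a map of complexes $\a:K\to M$, with adjoint $\beta:M\to K$. Assume that $f\equiv r\beta_0(1)$ modulo $\mfK$ for a unit $r$. We multiply the duality of $M$ by $r$, and so take $r=1$.
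\end{data}

\begin{remarks}
(a) By Example~\ref{ex}, Data~\ref{D2} includes the hypotheses of Kustin's smaller factorization \cite[Thm.~3.4, M.F.~2]{K}. Data~\ref{D1} includes those of his larger one, in which $r$ is arbitrary.

(b) Suppose that $P$ is local, $I$ is Gorenstein of grade $g\ge4$, and $\mfK:I=(\mfK,f)$. The conditions on $I$ hold automatically if $P$ is Gorenstein of dimension $g$. Then Data~\ref{D2} is always available. Take the minimal resolution of $P/I$. To obtain $M_{1,1}$, add if necessary a trivial complex in degrees $2,1$ and its dual, paired hyperbolically. The unit $r$ exists because $f$ and $\beta_0(1)$ both generate $(\mfK:I)/\mfK$; see \cite{PS}.
\end{remarks}

\begin{definition}\label{sys}
Let $E=K\oplus M$, with differential $\pd=(-k)\oplus m$, and let
$$W=K_0\oplus K_1\oplus M_0\oplus M_{1,1}.$$
A \emph{system} is a sequence of maps $Y_n:E\to E$ of degree $n-1$, for $n\ge0$, such that
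\begin{equation}\label{eq}
\sum_{i=0}^nY_iY_{n-i}=\begin{cases}f,&n=2,\\0,&n\ne2.\end{cases}
\end{equation}
We require that $Y_n$ preserve $K$ and $M$ for even $n$ and interchange them for odd $n$. We also require $Y_0=\pd$ and $Y_1=\a+\beta$, where $\a:K\to M$ is some extension of $\a_0,\a_1$ and $\beta:M\to K$. Put $D=\sum Y_n$, so that \eqref{eq} says $D^2=f$.

The system is \emph{normalized} if $Y_nW=0$ for $n\ge2$. In that case $\beta\a=f$ on $K_0\oplus K_1$, so $DW\subseteq W$.

With Data~\ref{D2}, give $E$ the orthogonal sum of the two dualities. The system is \emph{self-dual} if every $Y_n$ is self-adjoint, $q(Dx)=fq(x)$ when $g\equiv0$, and $\la Dx,x\ra=0$ when $g\equiv3$.
\end{definition}

\begin{chunk}\label{cone}
Let $L$ be $E$ with the new grading $L_i=K_i\oplus M_{i-1}$. Then $D=\sum_{j\ge0}\sigma_j$, where
$$\sigma_j=Y_{2j-1}|_K+Y_{2j}+Y_{2j+1}|_M\qquad(Y_{-1}=0)$$
has degree $2j-1$ on $L$. The complex $(L,\sigma_0)$ is the mapping cone of $\beta$. It resolves $Q$, because $\beta$ lifts the injection $f:P/I\to P/\mfK$. The equation $D^2=f$ says that $\sigma_1,\sigma_2,\dots$ are \emph{higher homotopies} for $f$ on $L$.
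\end{chunk}

\begin{theorem}\label{exist}
{\rm(a)} With Data~{\rm\ref{D1}}, a normalized system exists.

{\rm(b)} With Data~{\rm\ref{D2}}, a normalized self-dual system exists. Every such system has $Y_n=0$ for $n>2\lfloor(g-1)/2\rfloor$, and so $\sigma_j=0$ for $j>\lfloor(g-1)/2\rfloor$.
\end{theorem}

\begin{theorem}\label{res}
Fix a system as in Theorem~{\rm\ref{exist}}. Let $G=L/W$ in case {\rm(a)} and $G=W^\perp/W$ in case {\rm(b)}, with the grading of $L$. Define
$$N_0=\ov{K_0},\qquad N_1=\ov{K_1},\qquad N_i=\ov{G_i}\oplus\ov{G_{i-2}}\oplus\cdots\quad(i\ge2).$$
Let $n_1=-\ov{k_1}$, and let $n_2=\begin{bmatrix}-\ov{k_2}&\ov{\beta_1}\end{bmatrix}$ on $N_2=\ov{K_2}\oplus\ov{M_{1,2}}$. For $i\ge3$ let $n_i$ be $\ov D$ followed by projection onto $N_{i-1}$. Then $N$ is a $\Pbar$-free resolution of $Q$. If $M$ is finite, its tail is the matrix factorization $D:G_{\rm even}\rightleftarrows G_{\rm odd}$ of $f$.

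In case {\rm(b)}, let $M_{g-1,2}=M_{g-1}\cap M_{1,1}^\perp$. Then
$$G=(K_2\oplus\dots\oplus K_{g-2})\oplus(M_{1,2}\oplus M_2\oplus\dots\oplus M_{g-2}\oplus M_{g-1,2}).$$
The two matrices have size $\frac12(2^g+\rank M)-2g-2$, and they are
\begin{itemize}
\item similitudes of nonsingular quadratic forms, with multiplier $f$, if $g\equiv0$;
\item symmetric in dual bases, if $g\equiv1$;
\item similitudes of symplectic forms, with multiplier $f$, if $g\equiv2$;
\item alternating in dual bases, if $g\equiv3$.
\end{itemize}
\end{theorem}

The proofs are in Sections~\ref{S5} and \ref{S6}.

\section{Preliminary calculations on $E/W$.}\label{S4}

Adopt Data~\ref{D2} and let $E'=E/W$. Thus $E'_0=0$, $E'_1=M_{1,2}$, and $E'_i=E_i$ for $i\ge2$. Put $Z=K_2\oplus\a K_2\subseteq E_2$. Then $\pd Z=\ker(W_1\to W_0)$. In particular, coboundaries on $E'$ vanish on $Z\times Z$.

\begin{lemma}\label{key}
Let $p\le g$ and let $\delta$ be $\delta_+$ or $\delta_-$.
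\begin{enumerate}[\rm(a)]
\item A $\delta$-cocycle of degree $p$ on $E'$ is a coboundary if $p\ne4$, or if it vanishes on $Z\times Z$.
\item If $p$ is even, a $\delta$-closed quadratic or alternating form $\Omega$ of degree $p$ on $E'$ equals $\nu(c)$ for a $\delta$-cocycle $c$ on $E'$.
\item In {\rm(b)}, one may take $c$ to be a coboundary if $p\ne4$, or if $\Omega$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\mfK$ and $I$ have grade at least $g$, so $E^*$ is exact in degrees below $g$. Hence $E^*\otimes W^*$ is exact below $g$ and $E'^*\otimes E^*$ is exact below $g+1$. The sequence $0\to E'^*\to E^*\to W^*\to0$ gives isomorphisms
$$\HH^{p-2}(W^*\otimes W^*)\cong\HH^{p-1}(E'^*\otimes W^*)\cong\HH^p(E'^*\otimes E'^*).$$
Let $C=\operatorname{coker}(W_0^*\to W_1^*)$. Off $V(\mfK)$ this map is split injective and $C$ is dual to $\pd Z$. The tensor, symmetric, and exterior squares of the complex $W^*$ have length two and are acyclic off $V(\mfK)$. By the acyclicity lemma they resolve $C\otimes C$, $\operatorname{Sym}_2C$, and $\bigwedge^2C$. This proves (a) for $p\ne4$. Since $2<g$, it also shows that these three modules have no $\mfK$-torsion.

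Let $p=4$, and let $\pi:E_2\to W_1$ be $\pd$ followed by projection along $M_{1,2}$. Up to sign, the composite isomorphism sends a bilinear form $w$ on $W_1$ to
$$\pi^*w(x,y)=w(\pi x,\pi y).$$
If a cocycle in the class of $\pi^*w$ vanishes on $Z\times Z$, then $w$ vanishes on $\pd Z\times\pd Z$. The class of $w$ in $C\otimes C$ is then $\mfK$-torsion, hence zero.

(b) Let $b$ be the polar form of $\Omega$, and let $\delta'$ be the operator of sign opposite to $\delta$. Suppose that $i<p/2$ is least with $b(E'_i,E'_{p-i})\ne0$. Then $i\ge1$, so $3\le p-i<g$ and $E'^*$ is exact in degree $p-i$. For $x\in E'_i$ we have $b(x,\pd y)=\pm b(\pd x,y)=0$. Hence there is a form $c'$ on $E'_i\times E'_{p-i-1}$ such that $\delta'c'$ agrees with $b$ on $E'_i\times E'_{p-i}$. Subtracting $\nu(\delta'c')$ from $\Omega$ increases $i$.

We may therefore assume that $\Omega$ is a form on $E'_i$, with $2i=p$. Being closed, it factors through $E'_i/\pd E'_{i+1}$. For $i\le1$ this module is killed by a regular element of $\mfK$, so $\Omega=0$; indeed, for $i=1$ it is $I/\mfK$. For $i\ge2$, Lemma~\ref{extend} gives $\Omega=\nu(c)$ with $c(x,y)=w(\pd x,\pd y)$ for a bilinear form $w$ on $E_{i-1}$. This $c$ is a cocycle on $E'$.

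(c) For $p\ne4$ apply (a). For $p=4$ we may assume $c=\pi^*w$. Then $\nu(w)$ vanishes on $\pd Z$, so its class in $\operatorname{Sym}_2C$ or $\bigwedge^2C$ is zero. Thus $\nu(w)=\nu(w')$ for a coboundary $w'$ on $W$. Replace $c$ by the coboundary $\pi^*w'$.
\end{proof}

\section{The maps $Y_n$ of Theorem~\ref{exist} exist.}\label{S5}

\begin{chunk}\label{easy}\emph{Proof of Theorem~{\rm\ref{exist}(a)}.}
Extend $\a_0,\a_1$ to a map of complexes $\a$. Extend the map $f\a^{-1}$ on $M_0\oplus M_{1,1}$ to a map of complexes $\beta$; this is possible because $fI\subseteq\mfK$. Suppose that $n\ge2$ and that $Y_0,\dots,Y_{n-1}$ have been found. With an indeterminate $t$, put
\begin{equation}\label{T}
D_t=\sum_{i<n}t^iY_i,\qquad T_t=D_t^2-t^2f=t^nT+t^{n+1}T'+\cdots.
\end{equation}
The map $T_t$ kills $W$ and commutes with $D_t$. So $T$ is a map of complexes $E/W\to E$ of degree $n-2\ge0$. The source is free and lives in positive degrees, where $E$ is exact. Hence $\pd Y_n+Y_n\pd=-T$ for some $Y_n:E/W\to E$.\qed
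\end{chunk}

\begin{chunk}\emph{Proof of Theorem~{\rm\ref{exist}(b)}.}
A self-adjoint $Y_n$ which kills $W$ is a form of degree $g-n+1$ on $E'$. It is zero if this degree is less than $2$. For odd $n$ it pairs $K$ with $M$, so it is also zero if the degree is $2$. This gives the stated vanishing. We construct the system in four steps.

\smallskip\noindent\emph{Step 1: the choice of $Y_1$.}
Since $\beta_0(1)\equiv f$ modulo $\mfK$, the map $\beta-f\a^{-1}$ on $M_0\oplus M_{1,1}$ has the form $kh+hm$. Extend $h$ by zero on the other summands of $M$. Replace $\beta$ by $\beta-kh-hm$, and $\a$ by the new adjoint. This changes $\a_i$ only for $i\ge g-2\ge2$. Now $Y_1=\a+\beta$ is self-adjoint, preserves $W$, and has square $f$ on $W$.

\smallskip\noindent\emph{Step 2: the obstruction.}
Suppose that $n\ge2$ and that $Y_0,\dots,Y_{n-1}$ are as in \ref{easy}, are self-adjoint, and are alternating as forms if $g\equiv3$. Keep the notation \eqref{T}. Then $T$ is a self-adjoint form of degree $p=g-n+2\le g$ on $E'$. The coefficients of $t^n$ and $t^{n+1}$ in $T_tD_t=D_tT_t$ give
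\begin{equation}\label{B1}
\delta_-T=0,\qquad T(\a x,y)=T(x,\a y)\quad(x,y\in K_2).
\end{equation}
The terms with $T'$ drop out because $\pd K_2\subseteq W$. If $g\equiv3$, then
$$T_t(x,D_tx)=\la D_t(D_tx),D_tx\ra-t^2f\la x,D_tx\ra=0,$$
and the same two coefficients give
\begin{equation}\label{B2}
T(x,\pd x)=0\quad(x\in E),\qquad T(x,\a x)=0\quad(x\in K_2).
\end{equation}

If $g\equiv2$, let $\Omega_t=T_t$, an alternating form. If $g\equiv0$, let $\Omega_t(x)=q(D_tx)-t^2fq(x)$, a quadratic form on $E'$ with polar form $T_t$. We add to the inductive hypothesis that $\Omega_t=t^n\Omega+\cdots$. The coefficient of an odd power of $t$ vanishes on $K$ and on $M$, so it is zero as soon as its polar form is. As $q\circ\pd=0$, the added hypothesis holds for $n=2$. Substituting $D_t^2=t^2f+T_t$ gives
\begin{equation}\label{B3}
\begin{aligned}
\Omega_t(D_tx)&=t^2f\,\Omega_t(x)+q(T_tx),&&g\equiv0,\\
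\Omega_t(D_tx,D_ty)&=t^2f\,\Omega_t(x,y)+\la T_tx,T_ty\ra,&&g\equiv2.
\end{aligned}
\end{equation}
By \eqref{B1} and the coefficient of $t^n$ in \eqref{B3}, $\Omega$ is $\delta_-$-closed.

\smallskip\noindent\emph{Step 3: a correction when $p=4$.}
Here $n=g-2$. We alter $Y_{n-1}$ so that $T$ (for odd $g$) or $\Omega$ (for even $g$) vanishes on $Z$.

Let $w$ be a form on $W_1$ with $w^{\mathrm T}=\ep w$, and let $R$ be the self-adjoint map with form $\pi^*w$. Then $RW=0$ and $R\pd=\pd R=0$. So adding $R$ to $Y_{n-1}$ preserves the earlier equations, and it adds $Y_1R+RY_1$ to $T$. If $g\equiv0$, it adds $\la Rx,Y_1x\ra$ to $\Omega(x)$. This is true for $n=2$ as well: the image of $R$ consists of boundaries, so $R^2=0$ and $q\circ R=0$.

Let $g$ be odd. By \eqref{B1} and \eqref{B2}, $T(x,\a y)$ is a form on $K_2/kK_3$ which is symmetric if $g\equiv1$ and alternating if $g\equiv3$. By Lemma~\ref{extend} it equals $-w(\a kx,\a ky)$ for a form $w$ of the same kind on $M_{1,1}$. Extend $w$ by zero on $K_1$. After the correction, $T(K_2,\a K_2)=0$. As $n$ is odd, $T$ vanishes on $K\times K$ and $M\times M$, and hence on $Z\times Z$.

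Let $g$ be even. By Lemma~\ref{extend}, $\Omega|_{K_2}$ is the pull-back along $k$ of $\nu(w_0)$ for a bilinear form $w_0$ on $K_1$. Let $w$ vanish on $K_1\times K_1$ and $M_{1,1}\times M_{1,1}$, and let $w(x,\a y)=w_0(x,y)$. Then $R(x,\a y)=-w_0(kx,ky)$ on $K_2$. After the correction, $\Omega|_{K_2}=0$.

Now take the coefficient of $t^{n+2}$ in \eqref{B3} for arguments in $K_2$, where $D_tx\equiv t\a x+\cdots$ modulo $W$. The left side is the pull-back of $\Omega$ along $\a_2$. The first term on the right is zero. The second contributes only if $n=2$. In that case $g=4$ and $\Omega|_{K_2}=0$ forces $TK_2=0$, so it is zero too. Thus $\Omega$ vanishes on $\a K_2$. As $n$ is even, $T(K,M)=0$, and so $\Omega$ vanishes on $Z$.

\smallskip\noindent\emph{Step 4: the choice of $Y_n$.}
We need a self-adjoint form $Y_n$ on $E'$ with $\delta_+Y_n=-T$.

If $n$ is odd, Lemma~\ref{key}(a) gives a form $c$ on $E'$, supported on $K\times M$, with $\delta_+c=T|_{K\times M}$. Put $Y_n=-(c+\ep c^{\mathrm T})$. It is alternating if $g\equiv3$.

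If $n$ is even, all the forms below may be taken with support on $K\times K$ and $M\times M$, since $\delta_\pm$ and $\nu$ commute with projection onto these blocks.

If $n$ and $g$ are even, Lemma~\ref{key}(c) gives $\Omega=\nu(\delta_+c)$. Put $Y_n=-(c+\ep c^{\mathrm T})$. Taking polar forms gives $\delta_+Y_n=-T$. If $g\equiv0$, the new coefficient of $t^n$ in $\Omega_t(x)$ is
$$\Omega(x)+Y_n(x,\pd x)=\Omega(x)-(\delta_+c)(x,x)=0.$$

If $n$ is even and $g$ is odd, then $p$ is odd, and $T=\delta_+c$ by Lemma~\ref{key}(a). Take $\nu(c)$ alternating if $g\equiv1$ and quadratic if $g\equiv3$. Its polar form $c-\ep c^{\mathrm T}$ is killed by $\delta_+$. If $g\equiv3$, then $c(\pd x,\pd x)=T(x,\pd x)=0$ by \eqref{B2}. So $\nu(c)$ is $\delta_+$-closed, and $\nu(c)=\nu(c')$ for a $\delta_+$-cocycle $c'$ by Lemma~\ref{key}(b). Put $Y_n=c'-c$. Then $\delta_+Y_n=-T$. The equation $\nu(Y_n)=0$ says that $Y_n$ is symmetric if $g\equiv1$ and alternating if $g\equiv3$.

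This completes the induction.\qed
\end{chunk}

\begin{remarks}
(a) Each step solves linear equations. For graded data the maps can therefore be chosen homogeneous.

(b) Let $g=4$. Then $Y_2|_K=0$, since $Y_2$ is a form of degree three on $E'$. So \eqref{eq} says that $\beta\a=f$ and that $X=Y_2$ satisfies \eqref{star}. If $\a$ is a map of DG$\Gamma$-algebras and $f=\beta_0(1)$, then $q(\a x)=fq(x)$ from the start, and Steps 1 and 3 need not change $\a$. The regularity of $f$ was not used. Thus Theorem~\ref{exist} contains \cite[Thm.~7.3]{K}.
\end{remarks}

\section{The proof of Theorem~\ref{res}.}\label{S6}

\begin{chunk}\label{sham}
We use Shamash's theorem \cite{Sh}, in the form of \cite[Thm.~7.2]{E}. Let $(L,\sigma_0)$ be a $P$-free resolution of a $\Pbar$-module, with higher homotopies $\sigma_j$ for the regular element $f$. Then the module has a $\Pbar$-free resolution $S$ with $S_i=\ov{L_i}\oplus\ov{L_{i-2}}\oplus\cdots$. The differential is $\sum\ov{\sigma_j}$ followed by projection onto $S_{i-1}$.
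\end{chunk}

\begin{proof}[Proof of Theorem~{\rm\ref{res}}]
Apply \ref{sham} to \ref{cone}. Put $S'_0=0$, $S'_1=\ov{M_0}$, and $S'_i=S_i\cap\ov W$ for $i\ge2$. This is a subcomplex of $S$, because $\ov\beta$ vanishes on $\ov{M_0}\oplus\ov{M_{1,1}}$. For $i\ge2$, $S'_i$ is alternately $\ov{K_0}\oplus\ov{M_{1,1}}$ and $\ov{K_1}\oplus\ov{M_0}$. The component of the differential from the $K$-part of $S'_{i+1}$ to the $M$-part of $S'_i$ is one of the isomorphisms $\ov{\a_0},\ov{\a_1}$. So $S'$ is exact, and $S/S'$ is a resolution. This is $N$ in case (a).

In case (b), $W$ is a direct summand of $E$ on which the duality (and $q$) vanishes. Since $D$ is self-adjoint, it preserves $W^\perp$. Hence $N$ is a subcomplex of $S/S'$. The quotient has a filtration, finite in each degree, whose factors are shifts of $(L/W^\perp,\sigma_0)\otimes\Pbar$. The complex $L/W^\perp$ is the mapping cone of the dual of the isomorphism $\a:K_0\oplus K_1\to M_0\oplus M_{1,1}$. So the quotient is exact, and $N$ is a resolution.

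We have $D^2=f$ on $G$, so $G_{\rm even}$ and $G_{\rm odd}$ have equal rank when $M$ is finite. In case (b) the total rank is $2^g+\rank M-2\rank W$, and $\rank W=2g+2$. The duality induces a perfect form on $G$. For even $g$ the two halves are orthogonal, and $\la Dx,Dy\ra=f\la x,y\ra$. For odd $g$ they are dual to one another. The four assertions now follow from Definitions~\ref{dual} and \ref{sys}.
\end{proof}

\section{A family of almost complete intersections.}\label{S7}

\begin{data}
Let $\kk$ be an infinite field, $g=2j+1\ge5$, $c=g-2$, and $e>6g$. Let
$$P=\kk[u,x_1,\dots,x_g,y_1,\dots,y_c],\qquad f=u^2,\qquad v_r=y_rx_{r+2}\quad(1\le r\le c),$$
and put $v_0=0$. Grade $P$ by $\deg x_i=1$, $\deg u=3$, and $\deg v_r=e+2r$. Let $\m$ be the homogeneous maximal ideal. Define
$$B=P/\big(f,\ \ x_iv_r\ (1\le i<r\le c),\ \ x_rv_r-uv_{r-1}\ (1\le r\le c)\big).$$
\end{data}

\begin{lemma}\label{B}
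{\rm(a)} The ring $B$ is generically Gorenstein and is a perfect $\Pbar$-module of grade $c$. If $c=3$, the last module in its minimal $\Pbar$-resolution is generated in degrees among $e+9$, $2e+12$, and $3e+13$.

{\rm(b)} $\Tor_n^P(B,\kk)_{e+3n+3}=0$ for $1\le n\le c-1$.
\end{lemma}

\begin{proof}
(a) Write $B_0=B/uB=\kk[x,y]/\mathfrak b$, where $\mathfrak b=(x_iv_r\mid i\le r)$ is squarefree. Every prime over $\mathfrak b$ contains one of the regular sequences $x_1,\dots,x_{i-1},v_i,\dots,v_c$, with $1\le i\le c+1$. Order the generators by decreasing $r$ and then increasing $i$. The colon of the predecessors of $x_iv_r$ by $x_iv_r$ is the complete intersection $(x_1,\dots,x_{i-1},v_{r+1},\dots,v_c)$. Iterated mapping cones give a resolution of $B_0$ of length $c$, whose last module is generated in the degrees of the monomials $x_1\cdots x_rv_r\cdots v_c$. So $B_0$ is perfect of grade $c$.

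We claim that sending $x_rv_r$ to $v_{r-1}$, and the other generators to zero, defines a homomorphism $\mathfrak b\to B_0$. It suffices to show that $v_{r-1}\mu\in\mathfrak b$, where $\mu=x_iv_{r'}/\gcd(x_iv_{r'},x_rv_r)$ for a generator $x_iv_{r'}\ne x_rv_r$. If $r'\le r$, then $i<r$ and $x_iv_{r-1}$ divides $v_{r-1}\mu$. If $r'>r$, then $x_{r+1}v_{r'}$ divides it.

The claim says that $B$ is flat over $\kk[u]/(u^2)$. Hence the minimal $\Pbar$-resolution of $B$ reduces modulo $u$ to that of $B_0$. As $B_0$ is reduced, flatness also shows that $B$ is generically Gorenstein.

(b) We compute Koszul homology in degrees below $2e$, where at most one $y_r$ occurs in any term. Let $\xi_i$ and $\xi_u$ be the Koszul variables of $x_i$ and $u$. The part of $\mathfrak b$ which is linear in $y_r$ is $v_r(x_1,\dots,x_r)\kk[x]$. So in this range $\Tor^P(B_0,\kk)$ has the basis
$$1,\quad\xi_u,\quad v_r\xi_\Sigma,\quad v_r\xi_\Sigma\xi_u\qquad(\emptyset\ne\Sigma\subseteq\{1,\dots,r\}).$$
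An element of the last two kinds in homological degree $n$ has degree $e+3n+2(r-|\Sigma|)$. Thus $\Tor_n^P(B_0,\kk)$ is zero in degree $e+3n+3$. In degree $e+3n$ it is spanned by $z_n$ and $z_{n-1}\xi_u$, where $z_r=v_r\xi_1\cdots\xi_r$.

By the sequence $0\to B_0(-3)\xrightarrow uB\to B_0\to0$, the space in (b) is spanned by $uz_n$ and $uz_{n-1}\xi_u$. Both are boundaries in the Koszul complex of $B$, because
$$\pd z_{n+1}=\pm uz_n,\qquad\pd(z_n\xi_u)=\pm uz_{n-1}\xi_u\pm uz_n.\qedhere$$
\end{proof}

\begin{chunk}\label{link}
We pass to a Gorenstein quotient of $B$ and link twice. No prime of height $g-1$ contains all the $x_i$. So a general linear form $x$ in the $x_i$ avoids any given finite set of such primes.

Since $B$ is generically Gorenstein, for each minimal prime there is a homogeneous map $\Ext_P^{g-1}(B,P)\to B$ which is bijective at that prime and zero at the others. Multiply these maps by powers of $x$ and add. For large $s$ this embeds $\Ext_P^{g-1}(B,P)(-s)$ as an ideal of $B$. Take $s>4e$, and so large that this ideal lies in degrees at least $2e$. The quotient $P/J$ is Gorenstein of codimension $g$ by \cite[Prop.~3.3.18]{BH}, and its last shift over $P$ is $s$. It has finite projective dimension over $\Pbar$, as do $B$ and $\Ext^{g-1}_P(B,P)=\Ext^c_{\Pbar}(B,\Pbar)(6)$.

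Choose a homogeneous regular sequence $f,a_1,\dots,a_{g-1}$ in $J$. After taking powers, we can arrange either of the following for some $\Delta>2s$:
\begin{enumerate}[\rm(A)]
\item every $a_i$ has degree $\Delta$;
\item $g=5$, $a_1=x_1v_1$, and $a_2,a_3,a_4$ have degree $\Delta$.
\end{enumerate}
Put $\mathfrak a=(a_1,\dots,a_{g-1})$. By linkage \cite{PS}, $(\mathfrak a,f):J=(\mathfrak a,f,a_g)$ is perfect of grade $g$ and $(\mathfrak a,f):a_g=J$, where $a_g$ has degree $d=\sum_{i<g}\deg a_i+6-s$. After adding a general scalar multiple of $fx^{d-6}$, we may assume that $a_g$ is regular modulo $\mathfrak a$.

Let $\mfK=(a_1,\dots,a_g)$, and let $\phi_1,\dots,\phi_g$ be the corresponding basis of $K_1$. Let $F$ be the minimal resolution of $P/I$, where $I=\mfK:f$. Put
$$\lambda=d+e+3,\qquad s'=\textstyle\sum_{i\le g}\deg a_i-6.$$
\end{chunk}

\begin{lemma}\label{F}
In both cases {\rm(A)} and {\rm(B)} the following statements hold.
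\begin{enumerate}[\rm(a)]
\item Data~{\rm\ref{D2}} holds with $M=F$, and $F_g=P(-s')$.
\item $Q$ has finite projective dimension over $\Pbar$, and $\Tor_2^{\Pbar}(Q,\kk)_\lambda\ne0$.
\item No generator of $K$ has degree in $[\lambda,d+2e)$, except $\phi_1\wedge\phi_5$ in case {\rm(B)}, which has degree $\lambda$.
\item $F_{2i}$ has no generator of degree $\lambda+6i-6$ for $1\le i\le j-1$.
\item In case {\rm(B)}, $2\lambda<s'$, and no two generators of $F_1$ have degrees with sum $s'-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By linkage, $I$ is perfect and $\Ext^g_P(P/I,P)(-\sum\deg a_i)\cong(\mfK:I)/\mfK=(\mfK,f)/\mfK$. So $I$ is Gorenstein with last shift $s'$, and $f$ and $\beta_0(1)$ agree modulo $\mfK$ up to a nonzero scalar. Multiplication by $a_g/f$ gives
\begin{equation}\label{IJ}
(J/\mathfrak a)(6-d)\cong I/\mathfrak a.
\end{equation}
Hence $I$ agrees with $\mathfrak a$ below degree $d$. So $a_1,\dots,a_g$ are part of a minimal generating set of $I$, which provides $M_{1,1}$. The duality comes from Example~\ref{ex}.

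(c) The interval lies strictly between $(g-2)\Delta+6$ and $(g-1)\Delta$ in case (A), and strictly between $2\Delta+e+9$ and $3\Delta$ in case (B). So it contains no generator degree of the Koszul complex on $\mathfrak a,f$. A generator of $K$ which involves $\phi_g$ has degree $d$ or at least $d+\Delta$, with the one stated exception.

(b), (d) Use the exact sequence
$$0\to(P/J)(-d)\to P/(\mathfrak a,f)\to Q\to0.$$
It shows that $Q$ has finite projective dimension over $\Pbar$. With the proof of (c), it gives $\Tor_2^{\Pbar}(Q,\kk)_\lambda\cong\Tor_1^{\Pbar}(P/J,\kk)_{e+3}$. This is nonzero, because $x_1v_1$ has least degree in $J/(f)$. It also gives
$$\Tor^P_{n+1}(Q,\kk)_{d+h}\cong\Tor_n^P(P/J,\kk)_h=\Tor_n^P(B,\kk)_h\qquad(e+3<h<2e).$$
The cone of $F(-6)\to K$ resolves $Q$, so by (c) the left side is $(F_n\otimes\kk)_{d+h-6}$. Now apply Lemma~\ref{B}(b) with $n=2i$.

(e) Here $\lambda=3\Delta+2e+12-s$ and $s'-\lambda=3\Delta-6>\lambda$. By Lemma~\ref{B}(a), $J$ is generated in degrees $h$ among
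$$6,\quad e+3,\quad e+5,\quad e+7,\quad s-e-15,\quad s-2e-18,\quad s-3e-19.$$
By \eqref{IJ}, $I$ is generated in the degrees $e+3$, $\Delta$, and $d-6+h$. Since $\Delta>2s$, a sum of two of these can equal $3\Delta-6$ only if it is $(e+3)+(d-6+h)$. That would force $h=s-2e-12$, which is not in the list.
\end{proof}

\section{The number of homotopies cannot be lowered.}

Our obstruction is of the change of rings type introduced by Avramov \cite{A}.

\begin{observation}\label{obs}
In the setting of {\rm\ref{link}}, let $\sigma_i$ be higher homotopies for $f$ on a $P$-free resolution $(L,\sigma_0)$ of $Q$. If $z\in L_2$ and $\sigma_iz\in\m L$ for all $i\ge0$, then $z$ represents zero in $\Tor_2^{\Pbar}(Q,\kk)$.
\end{observation}

\begin{proof}
Let $S$ be as in \ref{sham}. For every $n$, the copy of $z$ in $S_{2+2n}$ is a cycle of $S\otimes\kk$. For large $n$ it is a boundary, by Lemma~\ref{F}(b). The projections $S_{i+2}\to S_i$ commute with the differential. So $z$ is a boundary in $S_2\otimes\kk$.
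\end{proof}

\begin{theorem}\label{sharp}
Let $g\ge5$ and $j=\lfloor(g-1)/2\rfloor$. Over any infinite field there is a graded instance of Data~{\rm\ref{D2}}, with $P$ a polynomial ring and $M$ minimal, such that $\sigma_jL\not\subseteq\m L$ for every choice of homogeneous higher homotopies for $f$ on $L$. Moreover, $Y_{2j}\ne0$ in every homogeneous system.
\end{theorem}

\begin{proof}
For odd $g$ use case (A) with $M=F$. Then $L_i=K_i\oplus F_{i-1}(-6)$, and $\sigma_i$ raises internal degree by $6i$. By Lemma~\ref{F}(b), some $z\in L_2$ of degree $\lambda$, with $\sigma_0z\in\m L$, represents a nonzero class in $\Tor_2^{\Pbar}(Q,\kk)$.

The element $\sigma_iz\in L_{2i+1}$ has degree $\lambda+6i$. It lies in $\m L$ for $1\le i<j$, by Lemma~\ref{F}(c),(d). It is zero for $i>j$, since $L$ has length $2j+2$. By Observation~\ref{obs}, $\sigma_jz\notin\m L$. By Lemma~\ref{F}(c), both $z$ and $\sigma_jz$ lie in $M$ modulo $\m$. So $Y_{2j}\ne0$.

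For even $g$, take the example for $g-1$ and adjoin a variable of very large degree to $P$ and to $\mfK$. This tensors $K$, $M$, and $L$ with the Koszul complex on the new variable. For degree reasons, homogeneous homotopies restrict to homotopies on the original $L$ over the original ring.
\end{proof}

\section{Kustin's map $X$ need not exist when $g\ge5$.}

\begin{theorem}\label{noX}
Let $g\ge5$ and let $\kk$ be a field of characteristic zero. There is a graded instance of Data~{\rm\ref{D2}} over a polynomial ring over $\kk$ with the following properties. The resolution $M$ is a {\rm DG}$\Gamma$-algebra with Poincar\'e duality, $\a$ is a map of {\rm DG}$\Gamma$-algebras, and $f=\beta_0(1)$. No map $X:M\to M$ of homological degree one, homogeneous or not, satisfies
\begin{equation}\label{lin}
mX+Xm=f-\a\beta,\qquad X\a=0,\qquad\beta X=0.
\end{equation}
\end{theorem}

We first build the algebra. The idea of adjoining contractible pairs of variables to obtain Poincar\'e duality is borrowed from Lambrechts and Stanley \cite{LS}.

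\begin{lemma}\label{alg}
Take case {\rm(B)} of {\rm\ref{link}}, in characteristic zero. Let $b_1,b_2,\dots$ be a homogeneous basis of $F_1$ with $\pd b_i=a_i$ for $i\le5$. Then $P/I$ has a graded {\rm DG}-algebra resolution $(M,*)$ of length five with Poincar\'e duality, such that $M_1=F_1$ and $b_1*b_5\in\m M$.
\end{lemma}

\begin{proof}
Lift the Koszul relations to a homogeneous map $\mu:\bigwedge^2F_1\to F_2$. Let $w$ range over the monomials $b_ib_l$ with $i<l$, other than $b_1b_5$. Form the free graded-commutative DG-algebra on $F_{\ge1}$. Adjoin variables $u'_w$ of homological degree three with $\pd u'_w=u_w:=w-\mu(w)$. Adjoin further variables of degree at least three to get a resolution $A^0$ of $P/I$.

Let $\rho:A^0\to F$ be a retraction, and put $\tau^0=[\rho(-)]$ on $A^0_5$. Put $\zeta_0=b_1b_5-\mu(b_1b_5)$. The functional $\tau^0(\zeta_0\,\cdot)$ on $A^0_3$ kills boundaries, and $\Ext^3_P(P/I,P)=0$. So there is $\psi:A^0_2\to P$, of internal degree $\lambda-s'$, with
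$$\tau^0(\zeta_0y)=\psi(\pd y)\qquad(y\in A_3^0).$$
By Lemma~\ref{F}(e), $\psi(b_1b_5)=0$ and every $\psi(w)$ lies in $\m$.

Form $A$ from $A^0$ by adjoining variables $t_w$ and $t'_w$, of homological degrees two and three and internal degree $s'-\deg w$, with $\pd t'_w=t_w$. Extend $\tau^0$ and $\psi$ by setting the new variables equal to zero. Define $\ell:A_4\to P$ on the monomial basis by
$$\ell(t_ww)=1,\qquad\ell(b_1b_5z)=-\psi(z)\ \text{ for basis elements $z$ of $F_2$},$$
and $\ell=0$ on all other monomials. Put
$$\tau=\tau^0+\ell\circ\pd,\qquad\zeta=\zeta_0-\textstyle\sum_w\psi(w)t_w.$$
Then $\tau\circ\pd=0$ and $\pd\zeta=0$. On each basis element $z$, $w$, $t_w$, $b_1b_5$ of $A_2$ one has $\psi+\ell(\zeta\,\cdot)=0$. Therefore
\begin{equation}\label{rad}
\tau(\zeta y)=\psi(\pd y)+\ell(\zeta\,\pd y)=0\qquad(y\in A_3).
\end{equation}

Let $M\subseteq A$ be spanned by $F$ and all $u_w,u'_w,t_w,t'_w$. It resolves $P/I$, and $A_2=M_2\oplus P\zeta$. We check modulo $\m$ that the pairing $\tau(xy)$ is perfect on $M$. On $F$ it agrees, up to signs, with the perfect pairing of Example~\ref{ex}. The boundaries $u_w,t_w$ are orthogonal to $F_3$, because $\pd F\subseteq\m F$. Their pairing with the $u'_w,t'_w$ has block matrix $\left[\begin{smallmatrix}\star&1\\1&0\end{smallmatrix}\right]$. So the pairing is perfect.

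Define $\theta:A\to M$ by $\tau(\theta(x)y)=\tau(xy)$ for all $y\in M$. It is a retraction of complexes, and $\theta(\zeta)=0$ by \eqref{rad}. The product $x*y=\theta(xy)$ on $M$ is unital and graded-commutative. It satisfies the product rule and has Poincar\'e duality.

For associativity, let $x,y,z,z'\in M$ have total homological degree five. One of $xy$ and $zz'$ has degree at most two, and so lies in $M+P\zeta$. In the first case $xy-x*y\in P\zeta$. In the second case, note that $xy-x*y$ is orthogonal to $M$. In both cases \eqref{rad} gives $\tau((xy-x*y)zz')=0$. Hence
$$\tau\big(((x*y)*z)z'\big)=\tau(xyzz').$$
The same argument, applied to $yz$ and $xz'$, gives this value for $x*(y*z)$. So $*$ is associative.

Finally, $b_1*b_5=b_1b_5-\zeta=\mu(b_1b_5)+\sum\psi(w)t_w$. This lies in $\m M$, because $F_2$ has no generator of degree $\lambda$ by Lemma~\ref{F}(d).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{noX}}]
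First let $g=5$, and take $M$ from Lemma~\ref{alg}. Divided powers exist because the characteristic is zero. Let $\a$ be the algebra map with $\a(\phi_i)=b_i$. The element $\beta_0(1)$ generates $(\mfK,f)/\mfK$ and has degree $6$, where $\mfK$ is zero. After rescaling the orientation, $\beta_0(1)=f$. As $\a$ is multiplicative, $\la\a x,\a y\ra=f\la x,y\ra$; that is, $\beta\a=f$.

Suppose that $X$ satisfies \eqref{lin}. Let $Y_2$ be $X$ on $M$ and zero on $K$, and let $Y_3=0$. Then \eqref{eq} holds for $n\le3$. The map $X^2$ commutes with $m$ and has positive degree, so it is null-homotopic. Hence \eqref{eq} for $n=4$ has a solution with $Y_4K=0$. The later obstructions $T$ of \eqref{T} also have positive degree, so these maps extend to a system.

Let $z=\phi_1\wedge\phi_5$. For $n\ge5$ we have $Y_nz\in E_{n+1}=0$. Thus
$$Dz=-kz+b_1*b_5\in\m L.$$
By Observation~\ref{obs}, $z$ represents zero in $\Tor_2^{\Pbar}(Q,\kk)$.

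On the other hand, the inclusion $\ov K\to S$ lifts the identity of $Q$. So $z$ represents, up to sign, the class of the relation $a_1\phi_5-a_5\phi_1$ on the minimal generators $a_1,\dots,a_5$ of $\mfK\Pbar$. The coefficient of $\phi_5$ maps the module of relations into $J/(f)$. It sends this relation to $a_1=x_1v_1$, a minimal generator of $J/(f)$. So the relation is minimal and its class is nonzero. This is a contradiction.

For $g>5$, adjoin $g-5$ variables of very large degree to $P$ and to $\mfK$, and tensor $K$ and $M$ with the Koszul algebra on them. The equations \eqref{lin} are linear. So the component of internal degree $6$ of any solution is again a solution. For degree reasons it restricts to a solution for $g=5$, which is impossible.
\end{proof}

\section{One homotopy suffices on a larger resolution.}\label{S10}

\begin{observation}
Let $P,\mfK,f$ be as in Data~{\rm\ref{D1}}. There is a possibly infinite free resolution $M$ of $P/I$, with maps of complexes $\a,\beta$ and a map $X$, such that $\a_0=1$, $\beta\a=f$, and \eqref{star} holds.
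\end{observation}

\begin{proof}
We kill cycles, as in \cite{T}. Start with $M=K$, $\a=1$, $\beta=f$, and $X=0$. Let $z$ be an element of $I\subseteq M_0$, or a cycle of positive degree. Then $\beta z=k\phi$ for some $\phi\in K$. Adjoin free generators $x,x'$ with
\begin{align*}
mx&=z,&\beta x&=\phi,&Xx&=x',\\
mx'&=fx-\a\phi-Xz,&\beta x'&=0,&Xx'&=0.
\end{align*}
Then $m^2x'=Xmz=0$, $\beta mx'=0$, and $Xmx'=fx'$, so all the identities persist. Do this for generators of $I$, and then for generators of $\HH_1,\HH_2,\dots$ in turn.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} L.~L.~Avramov, \emph{Obstructions to the existence of multiplicative structures on minimal free resolutions}, Amer. J. Math. \textbf{103} (1981), 1--31.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.
\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.
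\bibitem{C} H.~Camphire, \emph{Determining the Betti numbers of $R/(x^{p^e},y^{p^e},z^{p^e})$ for most even degree hypersurfaces in odd characteristic}, arXiv:2310.11619.
\bibitem{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.
\bibitem{K} A.~R.~Kustin, \emph{Use DG-methods to build a matrix factorization}, J. Commut. Algebra \textbf{14} (2022), 229--266. We use the numbering of arXiv:1905.11435.
\bibitem{KRV} A.~R.~Kustin, H.~Rahmati, and A.~Vraciu, \emph{The resolution of the bracket powers of the maximal ideal in a diagonal hypersurface ring}, J. Algebra \textbf{369} (2012), 256--321.
\bibitem{KU} A.~R.~Kustin and B.~Ulrich, \emph{Socle degrees, resolutions, and Frobenius powers}, J. Algebra \textbf{322} (2009), 25--41.
\bibitem{LS} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008).
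\bibitem{MRR} C.~Miller, H.~Rahmati, and R.~R.G., \emph{Betti numbers of the Frobenius powers of the maximal ideal over a general hypersurface}, arXiv:1910.07565.
\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.
\bibitem{Sh} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.
\bibitem{Sr} H.~Srinivasan, \emph{A grade five Gorenstein algebra with no minimal algebra resolutions}, J. Algebra \textbf{179} (1996), 362--379.
\bibitem{T} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.
\bibitem{V} K.~VandeBogert, \emph{DG structure on the length $4$ big from small construction}, arXiv:2004.06794.
\end{thebibliography}
\end{document}
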